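\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\VF}{\mathbf{VF}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\UU}{\mathbb{U}}

\title{A note on places and $\mu$-stabilizers in ACVF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Ye's theorem that the $\mu$-stabilizer of an unbounded standard type on a closed definable topological group in ACVF is definable, and is unbounded when the group operations are $g$-continuous. The proof rests on quantifier elimination, the extension theorem for places and Hilbert's basis theorem.
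\end{abstract}

\maketitle

\section{Introduction}

A definable curve that escapes to infinity in an o-minimal group has an asymptotic direction, and Peterzil and Steinhorn \cite{PS99} showed that this direction is a one-dimensional definable subgroup. Peterzil and Starchenko \cite{PS17} recognized that subgroup as the stabilizer of a type taken up to infinitesimals, and attached such a $\mu$-stabilizer to every type. The construction was carried over to linear algebraic groups by Kamensky, Starchenko and Ye \cite{KSY}, and to $p$-adic groups by Johnson and Yao \cite{JY}. In the o-minimal and algebraic settings, $\mu$-stabilizers of definable types are definable because definable subgroups satisfy the descending chain condition. That condition fails in algebraically closed valued fields. Ye nevertheless obtained the following.

\begin{fact}[{\cite[Theorem 1.2]{Ye}}]\label{fact:ye}
Suppose that $F\models\mathrm{ACVF}$, that $G\subseteq\VF^n$ is an $F$-definable group which is closed and has continuous operations for the valuation topology, and that $p\in S_G(F)$ is standard and unbounded. Then $\Stab^\mu(p)$ is definable. If in addition $G$ is $g$-closed and its operations are $g$-continuous, then $\Stab^\mu(p)$ is unbounded and infinite.
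\end{fact}

The proof in \cite{Ye} is the only one we know of. It replaces $p$ by a $\mu$-reduced type and shows that types over $F$ are constant on the definably connected components of certain sets. It then bounds the number of these components uniformly by the deformation retraction theorem of Hrushovski and Loeser \cite{HL}, and concludes by stable embeddedness in pairs of valued fields \cite{CHY}. Unboundedness requires a further appeal to \cite{HL}.

We give a proof that uses none of these tools. A standard type is the same thing as an $F$-valued place on a function field. After naming finitely many ratios of polynomials by new variables, we find that the possible standard parts of $ba^{-1}$ and of these ratios, for $a,b\models p$, are cut out by a single polynomial ideal. Hilbert's basis theorem thus takes over the role of the chain condition. Unboundedness then reduces by compactness to a statement about one curve. We write $e$ for the identity of $G$, and $v(x)$ for the least valuation of a coordinate of $x$. The other terms are recalled in Section~\ref{sec:mu}.

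\begin{thm}\label{thm:main}
Let $F\models\mathrm{ACVF}$, and let $G\subseteq\VF^n$ be an $F$-definable group which is closed and has continuous operations for the valuation topology. Let $p\in S_G(F)$ be standard.
\begin{enumerate}
\item $\Stab^\mu(p)$ is a definable subgroup of $G(F)$.
\item If $p$ is unbounded and multiplication is $g$-continuous, then for every $\gamma\in\Gamma(F)$ there is $g\in\Stab^\mu(p)$ with $v(g-e)=\gamma$. In particular, $\Stab^\mu(p)$ is unbounded and infinite.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem~\ref{thm:main} contains Fact~\ref{fact:ye}. It also shows that neither the $g$-closedness of $G$ nor the $g$-continuity of inversion is needed.
\end{rmk}

Several ideas below come from earlier work. Lemma~\ref{lem:stab} goes back to \cite[Claim 2.22]{PS17}. Lemma~\ref{lem:type} is a form of the dictionary between standard and residually algebraic types in \cite[Section 3.1]{Ye}, and Kamensky and Starchenko already used places for curves in algebraic groups (see \cite[Section 3]{KSY}). Testing $g$-openness against a coarsened valuation is an idea of \cite[Chapter 9]{HL}, of which we need only the trivial direction. Proposition~\ref{prop:cross} is an analogue of \cite[Lemma 3.8]{PS99}, where a curve going to infinity is shown to cross every annulus. The only results quoted without proof, beyond textbook algebra and model theory, are Facts~\ref{fact:qe} and~\ref{fact:place}.

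Section~\ref{sec:groups} recalls $\mu$-stabilizers, Section~\ref{sec:places} relates standard parts to places, and Section~\ref{sec:g} contains what we need about the $g$-topology. The theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:examples} gives two examples.

\section{\texorpdfstring{$\mu$}{mu}-types in ACVF}\label{sec:mu}

\subsection{Definable groups and their $\mu$-stabilizers}\label{sec:groups}

Models of ACVF are algebraically closed and nontrivially valued. We write $\VF$, $\Gamma$, $\OO$ and $\mm$ for the field, the value group, the valuation ring and its maximal ideal. An \textbf{extension} of a model is a valued field extension that is again a model. A \textbf{ball} over a model $M$ is a set defined by $v(x-\lambda)\geq r$ or by $v(x-\lambda)>r$, with $\lambda\in M$ and $r\in\Gamma(M)$.

\begin{fact}[\cite{Rob,Holly}]\label{fact:qe}
Let $M\models\mathrm{ACVF}$. Every extension of $M$ is elementary. Every $M$-definable subset of $\VF^m$ is a Boolean combination of sets $\{v(f)\geq v(h)\}$, where $f,h$ are polynomials over $M$. For $m=1$, it is a Boolean combination of points of $M$ and balls over $M$.
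\end{fact}

Fix $F$ and $G$ as in Theorem~\ref{thm:main}, and a monster model $\UU\supseteq F$. An element or tuple $x$ in an extension $L$ of $F$ is \textbf{bounded over $F$} if $v(x)\geq\gamma$ for some $\gamma\in\Gamma(F)$. The elements bounded over $F$ form a valuation ring $\conv_F(L)\supseteq F$, with maximal ideal
\[
\nu(L)=\{x\in L: v(x)>\Gamma(F)\}.
\]
A definable set is \textbf{unbounded} if $v$ has no lower bound on it. A type over $F$ is unbounded if all of its definable sets are.

Put $\mu=G(\UU)\cap(e+\nu(\UU)^n)$. By continuity, $\mu$ is a subgroup normalized by $G(F)$, and $\mu g=G(\UU)\cap(g+\nu(\UU)^n)$ for $g\in G(F)$.

\begin{Def}
The \textbf{$\mu$-stabilizer} of $p\in S_G(F)$ is the group
\[
\Stab^\mu(p)=\{g\in G(F): g\cdot\mu\cdot p(\UU)=\mu\cdot p(\UU)\}.
\]
\end{Def}

\begin{lem}\label{lem:stab}
A point $g\in F^n$ lies in $\Stab^\mu(p)$ if and only if $ba^{-1}\in g+\nu(\UU)^n$ for some $a,b\models p$.
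\end{lem}

\begin{proof}
Since $G$ is closed, either condition forces $g\in G(F)$. The second then says that $ga\in\mu b$ for some $a,b\models p$, which clearly follows from the first. Conversely, if $ga\in\mu b$, then also $g^{-1}b\in\mu a$. Applying automorphisms over $F$, we see that both $g$ and $g^{-1}$ map $\mu\cdot p(\UU)$ into itself.
\end{proof}

\subsection{Computing standard parts via places}\label{sec:places}

For an extension $L$ of $F$, let
\[
\st:\conv_F(L)\longrightarrow \overline L:=\conv_F(L)/\nu(L)
\]
be the residue map, applied to tuples coordinatewise. The field $\overline L$ is algebraically closed, and the rule $v(\st(x))=v(x)$ for $x\notin\nu(L)$ makes it an extension of $F$. For $x\in\conv_F(L)$ we have
\begin{equation}\label{eq:st}
x\in\OO\iff\st(x)\in\OO,\qquad x\in\mm\iff\st(x)\in\mm.
\end{equation}

\begin{Def}
The extension $L$ is \textbf{standard} if $\overline L=F$. A type over $F$ is standard if some standard extension realizes it.
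\end{Def}

The same notions make sense over any model in place of $F$.

\begin{rmk}\label{rmk:group}
If $K$ is a standard extension of $F$, the points of $G(K)$ bounded over $F$ form a subgroup. Indeed, if $x,y$ are two of them, then $\st(x),\st(y)\in G(F)$ because $G$ is closed, and $y^{-1}x\in\st(y)^{-1}\st(x)+\nu(K)^n$ by continuity.
\end{rmk}

All our standard extensions will come from Chevalley's theorem.

\begin{fact}[{\cite[Lemma 5.19, Theorem 5.21]{AM}}]\label{fact:place}
A homomorphism from a subring of a field $L$ to an algebraically closed field extends to a homomorphism on a valuation ring of $L$ whose kernel is the maximal ideal.
\end{fact}

\begin{lem}\label{lem:place}
Let $M\models\mathrm{ACVF}$, let $L\supseteq M$ be an algebraically closed field, and let $\sigma:R\to M$ be an $M$-algebra homomorphism on a subalgebra $R\subseteq L$. Then $L$ has a valuation making it a standard extension of $M$, with $R\subseteq\conv_M(L)$ and $\st|_R=\sigma$.
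\end{lem}

\begin{proof}
Extend $\sigma$ to a valuation ring $O$ of $L$ as in Fact~\ref{fact:place}. Then $A=\sigma^{-1}(\OO(M))$ is a valuation ring of $L$ with $A\cap M=\OO(M)$. For the valuation it defines, $\conv_M(L)=M\cdot A=O$, and so $\st=\sigma$.
\end{proof}

\begin{lem}\label{lem:type}
Let $a$ be a tuple in an extension $L$ of $F$. Assume that every element of $F(a)$ bounded over $F$ has its standard part in $F$, and put $\nn=F(a)\cap\nu(L)$. A tuple $b$ in an extension $L'$ of $F$ realizes $tp(a/F)$ if and only if there is a field embedding $\iota:F(a)\to L'$ over $F$ with $\iota(a)=b$ and $\iota(\nn)\subseteq\nu(L')$.
\end{lem}

\begin{proof}
Necessity is clear. Given $\iota$, take $f\in F(a)$. If $f$ is bounded over $F$, then $f\in\lambda+\nn$ for some $\lambda\in F$, and $f\in\OO\Leftrightarrow\lambda\in\OO\Leftrightarrow\iota(f)\in\OO$. Otherwise $1/f\in\nn$, and neither $f$ nor $\iota(f)$ is in $\OO$. So $\iota$ is an embedding of valued fields, and Fact~\ref{fact:qe} applies.
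\end{proof}

\subsection{The $g$-topology on definable sets}\label{sec:g}

\begin{Def}
A subset of $\VF^m$ is \textbf{$g$-open} if it is a positive Boolean combination of sets $\{f=0\}$, $\{f\neq0\}$ and $\{v(f)>v(h)\}$, where $f,h$ are polynomials. The $g$-open subsets of a definable set are the traces of these sets. A definable map is \textbf{$g$-continuous} if preimages of $g$-open sets are $g$-open.
\end{Def}

Clearing denominators shows that this agrees with the definition in \cite[Section 2.3]{Ye}. When the sets involved are defined over a model, the coefficients of the polynomials can be taken in that model, by model completeness.

Let $K$ be an extension of $F$ and let $L$ be a $|K|^+$-saturated extension of $K$. The elements of $\Gamma(L)$ smaller in absolute value than every positive element of $\Gamma(K)$ form a nonzero convex subgroup $\Delta$. Write $L^\flat$ for the field $L$ with the valuation $v^\flat=v\bmod\Delta$. Since $\Delta\cap\Gamma(K)=0$, this is again an extension of $K$. We have
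\begin{equation}\label{eq:same}
\conv_F(L^\flat)=\conv_F(L),\qquad \nu(L^\flat)=\nu(L),
\end{equation}
because $\Delta$ lies in the convex hull of $\Gamma(F)$. Since a strict inequality for $v^\flat$ implies the same one for $v$, we also have
\begin{equation}\label{eq:open}
D(L^\flat)\subseteq D(L)\quad\text{for every $g$-open $D\subseteq\VF^m$ over $K$.}
\end{equation}

\begin{lem}\label{lem:line}
If $E\subseteq\VF$ is $K$-definable and $E(L)=E(L^\flat)$, then $E$ is finite or cofinite.
\end{lem}

\begin{proof}
Any two balls are nested or disjoint. So by Fact~\ref{fact:qe} the indicator function of $E$ is, modulo $2$, the sum of a constant, of indicator functions of points of $K$, and of the indicator functions of distinct balls $B_1,\dots,B_k$ over $K$. We must show that $k=0$.

Otherwise, after an affine change of variable over $K$, the ball $B_1$ is $\OO$ or $\mm$. Choose $s\in L$ with $v(s)\in\Delta$, negative in the first case and positive in the second. Let $\lambda\in K$. If $\lambda\notin B_1$, then $v(s-\lambda)$ and $v^\flat(s-\lambda)$ both equal $v(\lambda)$. If $\lambda\in B_1$, they equal $v(s)$ and $0$, which compare in the same way with every nonzero element of $\Gamma(K)$. It follows that $B_1$ is the only ball over $K$ that contains $s$ in exactly one of $L$ and $L^\flat$. As $s\notin K$, it lies in exactly one of $E(L)$ and $E(L^\flat)$, a contradiction.
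\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The first proposition gives definability. It does not involve the group.

\begin{prop}\label{prop:def}
Let $p$ be a standard type over $F$ in $n$ variables, and let $\Phi\subseteq\VF^{3n}$ be $F$-definable. There is an $F$-definable set $S\subseteq\VF^n$ with the following properties.
\begin{enumerate}
\item[(a)] If $L$ is an extension of $F$ and $(a,b,y)\in\Phi(L)$, where $a,b\models p$ and $y$ is bounded over $F$, then $\st(y)\in S(\overline L)$.
\item[(b)] Every point of $S(F)$ equals $\st(y)$ for some $L,a,b,y$ as in (a).
\end{enumerate}
\end{prop}

\begin{proof}
The statement passes to finite unions. So by Fact~\ref{fact:qe} we may assume that $\Phi$ is a conjunction of conditions $v(f)\geq v(h)$ and $v(f)>v(h)$. The first kind says that $f=uh$ for some $u\in\OO$. The second says that $f=uh$ and $wh=1$ for some $u\in\mm$ and some $w$. Hence there are a set $\Omega=\OO^k\times\mm^l$ and a finite tuple $Q$ of polynomials over $F$ such that
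\[
(a,b,y)\in\Phi\iff\exists u\in\Omega\ \exists w\ \ Q(a,b,y,u,w)=0.
\]

Realize $p$ by a tuple $\alpha$ in a standard extension, and put $N=F(\alpha)$ and $\nn=N\cap\nu$. With tuples of indeterminates $Y,U,W$, form the ring
\[
P=(N\otimes_FN)[Y,U,W]\big/\big(Q(\alpha\otimes1,\,1\otimes\alpha,\,Y,U,W)\big).
\]
Let $\mathfrak N\subseteq P$ be the image of $(\nn\otimes1)\cup(1\otimes\nn)$. Let $R\subseteq P$ be the $F$-subalgebra generated by $Y$, $U$ and $\mathfrak N$, and let $J$ be the ideal of $R$ generated by $\mathfrak N$. Then $R/J$ is generated by $Y$ and $U$, so
\[
R/J=F[Y,U]/I
\]
for some ideal $I$. By Hilbert's basis theorem the zero set $T$ of $I$ is definable. We take
\[
S=\{y:\exists u\in\Omega\ \ (y,u)\in T\}.
\]

(a) Choose $u\in\Omega(L)$ and $w$ with $Q(a,b,y,u,w)=0$. As $a,b\models p$, the point $(a,b,y,u,w)$ defines an $F$-algebra homomorphism $P\to L$ sending $\mathfrak N$ into $\nu(L)$. It maps $R$ into $\conv_F(L)$, and its composite with $\st$ kills $J$. Thus $(\st(y),\st(u))\in T(\overline L)$, and $\st(u)\in\Omega$ by \eqref{eq:st}.

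(b) Let $(y_0,u_0)\in T(F)$ with $u_0\in\Omega$. This point defines an $F$-algebra homomorphism $\sigma:R\to F$ killing $J$. The multiplicative set $R\setminus\ker\sigma$ does not contain $0$, so it is disjoint from some prime ideal $\mathfrak q$ of $P$. Then $\sigma$ factors through the image of $R$ in $P/\mathfrak q$. Let $L$ be an algebraically closed field containing $P/\mathfrak q$, and give it the valuation that Lemma~\ref{lem:place} provides for this homomorphism.

Let $a,b,y,u,w$ be the images in $L$ of $\alpha\otimes1$, $1\otimes\alpha$, $Y$, $U$, $W$. Both embeddings $N\to L$ send $\nn$ into $\ker(\st)=\nu(L)$, so $a,b\models p$ by Lemma~\ref{lem:type}. Since $\st(u)=u_0$, we have $u\in\Omega$ by \eqref{eq:st}. Hence $(a,b,y)\in\Phi(L)$, and $\st(y)=y_0$.
\end{proof}

The second proposition gives unboundedness. It does not involve the type.

\begin{prop}\label{prop:cross}
Suppose that multiplication in $G$ is $g$-continuous. Let $X\subseteq G$ be $F$-definable and unbounded, and let $\gamma\in\Gamma(F)$. Then $v(ba^{-1}-e)=\gamma$ for some $a,b\in X(F)$.
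\end{prop}

\begin{proof}
Suppose not. Then no extension of $F$ contains such a pair either. Apply Lemma~\ref{lem:place} to $F[t]\to F$, $t\mapsto0$, where $t$ is an indeterminate. This makes $K=F(t)^{\mathrm{alg}}$ a standard extension of $F$ with $v(t)>\Gamma(F)$. As $X$ is unbounded, there is $c\in X(K)$ with $v(c)<-v(t)$, say $v(c_1)<\Gamma(F)$. The Zariski closure $C$ of $c$ over $F$ is a geometrically irreducible curve on which the first coordinate is not constant. Put
\[
Z=\{x\in X\cap C: v(xc^{-1}-e)>\gamma\},
\]
and let $E$ be the projection of $Z$ to the first coordinate. We show that $E$ is not cofinite, that it is not finite, and that it satisfies the hypothesis of Lemma~\ref{lem:line}. This will be a contradiction.

\emph{Step 1: $E$ is not cofinite.} If some $x\in Z(K)$ were bounded over $F$, then so would be $c=(xc^{-1})^{-1}x$, by Remark~\ref{rmk:group}. Thus $Z$ is disjoint from $\{v(x)\geq\beta\}$ for each $\beta\in\Gamma(F)$, and no point of $Z$ in any extension of $K$ is bounded over $F$. A point of $C$ with first coordinate in $F$ lies in $F^n$. So $E$ is disjoint from $F$.

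\emph{Step 2: $E$ is not finite.} Let $x$ be a generic point of $C$ over $K$. Lemma~\ref{lem:place}, applied to the homomorphism $K[x]\to K$, $x\mapsto c$, makes $K(x)^{\mathrm{alg}}$ an extension of $K$ in which $v(x-c)>\Gamma(K)$. A polynomial $f$ over $F$ either vanishes on $C$, or satisfies $f(c)\neq0$ and hence $v(f(x))=v(f(c))$. By Fact~\ref{fact:qe} we get $x\in X$, and by continuity $v(xc^{-1}-e)>\Gamma(K)$. So $x\in Z$, and $E$ contains the element $x_1\notin K$.

\emph{Step 3: $E(L)=E(L^\flat)$, for $L$ and $L^\flat$ as in Section~\ref{sec:g}.} It suffices to show that a point $x$ in either of $Z(L)$ and $Z(L^\flat)$ lies in both. By Step 1 and \eqref{eq:same}, $F(x)\cap\conv_F(L)$ is a proper valuation ring of $F(x)$ containing $F$. Since $x\in C$, the field $F(x)$ has transcendence degree one over $F$. The residue field of that ring is therefore algebraic over $F$, hence equal to $F$. By Lemma~\ref{lem:type} and \eqref{eq:same}, $x$ has the same type over $F$ in $L$ and in $L^\flat$. In particular, $x\in X$ in both.

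By our assumption, exactly one of the conditions
\[
v(xc^{-1}-e)>\gamma,\qquad v(xc^{-1}-e)<\gamma
\]
holds in $L^\flat$, and exactly one holds in $L$. Each of them defines a $g$-open subset of $G$ over $K$, namely the slice at $c^{-1}$ of the preimage of a $g$-open set under multiplication. By \eqref{eq:open}, the one that holds in $L^\flat$ also holds in $L$. So the same one holds in both, and $x\in Z(L)\cap Z(L^\flat)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be given by Proposition~\ref{prop:def} for
\[
\Phi=\{(a,b,y)\in G^3: y=ba^{-1}\}.
\]

(1) By Lemma~\ref{lem:stab} and (a), $\Stab^\mu(p)\subseteq S(\overline\UU)\cap F^n=S(F)$. The reverse inclusion follows from Lemma~\ref{lem:stab} and (b), after realizing the type of $(a,b,y)$ over $F$ in $\UU$.

(2) Let $\gamma\in\Gamma(F)$. Every definable set in $p$ is unbounded. So Proposition~\ref{prop:cross} and compactness give $a,b\models p$ with $v(ba^{-1}-e)=\gamma$. By (a), $g=\st(ba^{-1})$ is a point of $S(\overline\UU)$ with $v(g-e)=\gamma$. Since $F\preceq\overline\UU$, there is such a point in $S(F)=\Stab^\mu(p)$.
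\end{proof}

\subsection{Linear algebraic groups}

When $G$ is algebraic, the argument yields the equations of the stabilizer.

\begin{cor}\label{cor:lin}
Let $G$ be a linear algebraic group over $F$, embedded as a closed subvariety of $\mathbb A^n$, and let $p\in S_G(F)$ be standard. Then $\Stab^\mu(p)$ is an algebraic subgroup, of positive dimension if $p$ is unbounded.
\end{cor}

\begin{proof}
Here $\Phi$ is defined by polynomial equations. The variables $u$ and $w$ can be omitted from the proof of Proposition~\ref{prop:def}, and then $S=T$ is Zariski closed. Polynomial maps are $g$-continuous, so Theorem~\ref{thm:main}(2) applies when $p$ is unbounded.
\end{proof}

This group is moreover solvable, and has dimension $\dim(p)$ when $p$ is $\mu$-reduced. These supplements to Fact~\ref{fact:ye} are deduced from \cite{KSY} in \cite[Section 3.1]{Ye}, and we do not reprove them.

\section{Examples}\label{sec:examples}

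In both examples $G$ is the additive group $\VF^2$.

\begin{eg}
Let $p$ be the type of $(t,t^2)$, where $v(t)<\Gamma(F)$. Writing $t$ also for $t\otimes1$, we have $Y_2-Y_1^2=2tY_1$ in the ring $P$. If $F$ has characteristic $2$, then $Y_2-Y_1^2\in I$. Otherwise $2Y_1=t^{-1}(Y_2-Y_1^2)\in J$, because $t^{-1}\in\nn$, and so $Y_1\in I$. By Corollary~\ref{cor:lin}, $\Stab^\mu(p)$ is the parabola $y_2=y_1^2$ in the first case and the line $y_1=0$ in the second.
\end{eg}

\begin{eg}
Standardness enters the proof of Proposition~\ref{prop:def} only through Lemma~\ref{lem:type}, but it cannot be omitted. Suppose that $\Gamma(F)=\mathbb Q$. The conditions that $v(x_1)$ realizes the cut of $\sqrt2$ and that $v(x_2)<\mathbb Q$ determine an unbounded complete type $p$. Lemma~\ref{lem:stab} gives
\[
\Stab^\mu(p)=\{g\in F^2: v(g_1)>\sqrt2\},
\]
which is not definable.
\end{eg}

The $g$-continuity of multiplication was used only in Step 3 of Proposition~\ref{prop:cross}. This leaves the following.

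\begin{question}
Does $\Stab^\mu(p)$ remain unbounded, for $p$ standard and unbounded, if multiplication is not assumed to be $g$-continuous?
\end{question}

\end{document}
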